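\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Tree}{\mathbb{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Corollary}[Definition]{Corollary}
\newenvironment{Proof}{\noindent\emph{Proof:}}{\hfill$\square$\medskip}

\title{On the Exact Threshold and the Block Error Decay\\
       of LP Decoding of Regular LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koetter and Vontobel gave a sufficient condition for linear programming
decoding of regular low-density parity-check codes of large girth to succeed.
They also confined the best block error probability on the Gaussian channel
between two stretched exponentials. We characterize the exact threshold by a
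variational problem on the infinite tree. We then show that, on the Gaussian
and the binary symmetric channel, almost every regular code attains the optimal
order of decay at every noise level below this threshold.
\end{abstract}

\section{Introduction}

This paper addresses two questions about linear programming (LP) decoding of
$(J,K)$-regular low-density parity-check (LDPC) codes of length $N$. On which
channels does the word error probability $P_W$ tend to zero, and how fast can
it do so? Put
\[
  \beta=\frac{\log(J-1)}{\log\big((J-1)(K-1)\big)} .
\]
Koetter and Vontobel~\cite{KV} proved $P_W\le\exp(-cN^{\beta/2})$ for
Gallager's codes of logarithmic girth~\cite{Gal} when the Bhattacharyya
parameter satisfies $\gamma<1/(K-1)$. On the additive white Gaussian noise
(AWGN) channel, every regular code has
$P_W\ge\exp(-CN^{2\beta})$~\cite{VKcover,FKV}. Arora, Daskalakis, and
Steurer~\cite{ADS} and Halabi and Even~\cite{HE} enlarged the range of channels
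by means of local optimality certificates; see also Jian and Pfister~\cite{JP},
who record the value of the LP threshold as an open question. For
$(3,6)$-regular codes, these certificates reach $p=0.05$ on the binary
symmetric channel (BSC) and $\sigma=0.735$ on the AWGN channel. For girth $g$
the resulting bounds have exponent $(J-1)^{g/4}$, which is $O(N^\beta)$ for
every graph. Exponential decay is known from expansion arguments, at much lower
noise, for the BSC~\cite{FMSSW,DDKW} and for a decoder that truncates its
input~\cite{FKV}. In the other direction, Vontobel and Koetter~\cite{VKbounds}
bounded the threshold from above with pseudo-codewords computed from
neighborhoods of radius zero and two.

We show that the upper bounds of~\cite{VKbounds}, taken over all radii,
converge to the true threshold. This threshold is the same for random codes and
for all codes of logarithmic girth (Theorems~\ref{thm:threshold}
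and~\ref{thm:decay}). Everywhere below it, almost every regular code has
\[
  P_W=\exp\big(-\Theta(N^{2\beta})\big)\ \text{ on the AWGN channel},\qquad
  P_W=\exp\big(-\Theta(N)\big)\ \text{ on the BSC}.
\]
This closes the gap left in~\cite{KV}. Along the way we find that the minimum
AWGN pseudo-weight of almost every regular code is $\Theta(N^{2\beta})$, which
matches the upper bound of~\cite{VKcover}. Finally, when $J/\log K\to\infty$ we
evaluate the BSC threshold as $(1-o(1))/K$, whereas local optimality cannot
certify more than $(\log 2)/(K-1)$.

\section{Notation and Basics}

Fix $3\le J<K$ and write $a=J-1$, $b=K-1$, and $D=ab$, so that $D^\beta=a$ and
$\beta<1/2$. Logarithms are natural, and $z^\pm=\max(\pm z,0)$. The letters
$c,C$ denote positive constants that may change from line to line. They may
depend on the degrees, the channel, and other fixed parameters, but not on $N$
or on the graph.

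A Tanner graph is a simple bipartite graph with $N$ variable nodes $i$ of
degree $J$ and $NJ/K$ check nodes $j$ of degree $K$. Neighborhoods are written
$\partial i$ and $\partial j$, and edges are written $(i,j)$. Let $B$ be a set
of $k$ variable nodes. Since $JK\le 2D$, at most $2kD^\ell$ nodes have distance
$2\ell-1$ or $2\ell$ from $B$, and at most $3kD^\ell$ nodes lie within distance
$2\ell$ of $B$. For a vector $x$ we put $x(B)=\sum_{i\in B}x_i$.

The channel is memoryless, binary-input, and output-symmetric, so we may assume
that the all-zeros word is sent~\cite{FWK}. The log-likelihood ratios
$\lambda_i$ are then independent and identically distributed. We assume
throughout that $0<\E|\lambda_i|<\infty$; this covers the BSC and the AWGN
channel but not the erasure channel. Then $\E e^{-\lambda_i}=1$, and hence
\begin{equation}\label{eq:tail}
  \Pr(\lambda_i<0)>0,\qquad \E e^{\lambda_i^-}\le2,\qquad
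  \Pr(\lambda_i\le -s)\le e^{-s}.
\end{equation}

\section{LP Decoding}

The LP decoder minimizes $\ip{\lambda}{x}$ over the fundamental polytope. The
conic hull of this polytope is the fundamental cone $\cK$~\cite{FWK,VKcover}.
It consists of the vectors $x\ge0$, called pseudo-codewords, that satisfy
\begin{equation}\label{eq:cone}
  x_i\le\sum_{i'\in\partial j\setminus i}x_{i'}
  \qquad\text{for every edge }(i,j).
\end{equation}
Ties are counted as errors. Thus $P_W$ is the probability that
$\ip{\lambda}{x}\le0$ for some $x\in\cK$ with $\|x\|_1=1$.

We need one primal and one dual tool. The primal tool is the canonical
completion of~\cite{VKcover}. For a set $U$ of variable nodes let
$\omega^U_i=b^{-\operatorname{dist}(i,U)/2}$, with $\omega^\emptyset=0$.

\begin{Lemma}\label{lem:repair}
Let $y$ have entries in $[0,1]$ and satisfy~\eqref{eq:cone} whenever
$i\notin U$. Then the entrywise maximum $\max(y,\omega^U)$ lies in $\cK$. This
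also holds on infinite graphs. On a finite graph,
$\|\omega^U\|_1\le C|U|^{1-\beta}N^\beta$.
\end{Lemma}

\begin{Proof}
If $\omega^U_i\ge y_i$, then \eqref{eq:cone} holds at $(i,j)$ because each of
the $b$ other neighbors $i'$ of $j$ has $\omega^U_{i'}\ge\omega^U_i/b$.
Otherwise $i\notin U$, and the inequality is inherited from $y$. For
$U\neq\emptyset$, let $h\ge0$ be the least integer with $|U|D^h\ge N$. Then
\[
  \|\omega^U\|_1\le\sum_{\ell\le h}2|U|a^\ell+Nb^{-h}
  \le5|U|a^h\le5a|U|(N/|U|)^\beta .
\]
\end{Proof}

The dual tool is a form of the dual witnesses and hyperflows
of~\cite{FMSSW,DDKW}. For edge weights $f_{i,j}\ge0$ put
\[
  (\Delta f)_i=\sum_{j\in\partial i}
     \Big(f_{i,j}-\sum_{i'\in\partial j\setminus i}f_{i',j}\Big).
\]
By~\eqref{eq:cone}, $\ip{\Delta f}{x}\le0$ for all $x\in\cK$. For $t>0$ we call
$\xi_i=(t-\lambda_i-(\Delta f)_i)^+$ the \emph{defect} of $f$ at level $t$. It
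satisfies
\begin{equation}\label{eq:weak}
  \ip{\lambda}{x}\ge t\|x\|_1-\ip{\xi}{x}\qquad\text{for all }x\in\cK .
\end{equation}

\section{Local Rules}

Let $\Tree$ be the infinite $(J,K)$-regular Tanner tree, with independent
log-likelihood ratios on its variable nodes, and fix a variable node $o$. A
\emph{rule} is a family of measurable functions of $\lambda$, indexed by the
variable nodes or by the edges of $\Tree$, that commutes with the automorphisms
of $\Tree$. All members of a rule have the same distribution, and
$\|\cdot\|_{L^q}$ denotes their common $L^q$ norm. A rule is \emph{local}, of
radius $r$, if its value at $i$ or at $(i,j)$ depends only on the
$\lambda_{i'}$ within distance $2r$ of $i$.

In a finite Tanner graph, call $i$ \emph{$r$-good} if the nodes within distance
$2r$ of $i$ induce a tree. A rule of radius $r$ can be evaluated at the
$r$-good nodes and their edges; elsewhere we give it the value $0$. A sequence
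of graphs with $N\to\infty$ is \emph{locally tree-like} if, for every $r$, all
but $o(N)$ variable nodes are $r$-good. Along such a sequence, every integrable
local rule $X$ satisfies
\begin{equation}\label{eq:lln}
  \frac1N\sum_iX_i\to\E X_o\quad\text{in probability},
\end{equation}
and likewise for edge rules. Indeed, each term is independent of all but a
bounded number of the others, so truncation and Chebyshev's inequality apply.

\begin{Definition}
A \emph{local pseudo-codeword} is a bounded local rule $X\ge0$ that
satisfies~\eqref{eq:cone} on $\Tree$ almost surely. The \emph{margin} of the
channel is
\[
  m=\inf\big\{\E[\lambda_oX_o]\;:\;X\text{ is a local pseudo-codeword with }
  \E X_o=1\big\}.
\]
\end{Definition}

The margin depends only on $J$, $K$, and the channel. The choice $X\equiv1$
shows that $m\le\E\lambda_o<\infty$. The next lemma is the argument
of~\cite{VKbounds}, with short cycles allowed.

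\begin{Lemma}\label{lem:converse}
Let $t>m$. Along any locally tree-like sequence, with probability tending to
one, some $x\in\cK$ has $\ip{\lambda}{x}<t\|x\|_1$.
\end{Lemma}

\begin{Proof}
Take a local pseudo-codeword $X\le1$, of radius $r$ say, with
$\E[(\lambda_o-t)X_o]<0$. Let $U$ be the set of variable nodes that are not
$(r+1)$-good. By Lemma~\ref{lem:repair}, $x=\max(X,\omega^U)$ lies in $\cK$
almost surely, and $\sum_i|\lambda_i-t|\,\omega^U_i$ has mean $o(N)$.
By~\eqref{eq:lln}, $N^{-1}\sum_i(\lambda_i-t)x_i$ converges in probability to a
negative number.
\end{Proof}

If no local pseudo-codeword has small cost, then there is a local dual witness
with small defect.

\begin{Lemma}\label{lem:dual}
Let $0<t\le m$, $1<q<\infty$, and $\delta>0$. There is a bounded local edge
rule $f\ge0$ whose defect at level $t$ satisfies $\|\xi\|_{L^q}<\delta$.
\end{Lemma}

\begin{Proof}
Suppose not. Let $\Xi$ be the set of all $\phi\in L^q$ such that
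$\phi\ge t-\lambda_o-(\Delta f)_o$ for some bounded local edge rule $f\ge0$.
This set is convex and misses the open ball of radius $\delta$. It contains
$(t-\lambda_o)^+$, by~\eqref{eq:tail}. The Hahn--Banach theorem gives
$Y\in L^{q'}$, where $1/q+1/q'=1$, with $\E[Y\phi]\ge\delta$ for all
$\phi\in\Xi$.

The set $\Xi$ is stable under adding non-negative functions in $L^q$, and under
adding positive multiples of $-(\Delta f)_o$. It also contains
$\max(t-\lambda_o,-n)$ for every $n$. Hence $Y\lambda_o$ is integrable, and
\[
  Y\ge0,\qquad \E[Y(\Delta f)_o]\le0\ \text{ for all such }f,\qquad
  \E[Y(t-\lambda_o)]\ge\delta .
\]
Average $Y$ over the compact group of automorphisms fixing $o$. This preserves
the three properties, and the result is the value $X_o$ of a rule $X$, which
need not be local.

We claim that $X$ satisfies~\eqref{eq:cone}. Put
$\Gamma_{i,j}=X_i-\sum_{i'\in\partial j\setminus i}X_{i'}$, and let
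$j\in\partial o$. An automorphism that fixes $j$ and exchanges $o$ with
$i'\in\partial j$ shows that $\E[X_of_{i',j}]=\E[X_{i'}f_{o,j}]$. Therefore
\[
  J\,\E[f_{o,j}\Gamma_{o,j}]=\E[X_o(\Delta f)_o]\le0 .
\]
Let a superscript $(r)$ denote the local rule obtained by integrating out all
$\lambda_{i'}$ at distance more than $2r$ from $i$. Taking for $f$ the
indicator of $\Gamma^{(r)}>0$ gives $\Gamma^{(r)}\le0$ almost surely. By
martingale convergence, $\Gamma\le0$ almost surely, as claimed.

It remains to make $X$ local. Replace $X$ by $\min(X,n)/(2n)+\varepsilon$,
first choosing $n$ large and then $\varepsilon\in(0,1/2)$ small, so that still
$\E[(t-\lambda_o)X_o]>0$. Truncation preserves~\eqref{eq:cone}. So now
$\varepsilon\le X\le1$, and \eqref{eq:cone} holds with slack
$(b-1)\varepsilon$. Let $U_r$ be the set of nodes $i$ at which $X^{(r)}$
violates~\eqref{eq:cone} for some $j$. Since $X^{(r)}_i\to X_i$ almost surely,
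$\Pr(o\in U_r)\to0$.

By Lemma~\ref{lem:repair}, $\tilde X=\max(X^{(r)},\omega^{U_r})$
satisfies~\eqref{eq:cone}. Because $X^{(r)}\ge\varepsilon$, only the nodes of
$U_r$ within distance $2\log_b(1/\varepsilon)$ of $i$ can affect $\tilde X_i$.
Thus $\tilde X$ is a local pseudo-codeword, and $\tilde X_o\to X_o$ in
probability as $r\to\infty$. By dominated convergence,
$\E[(t-\lambda_o)\tilde X_o]>0$ for large $r$. This contradicts $t\le m$.
\end{Proof}

In view of~\eqref{eq:weak}, we must now show that no pseudo-codeword can
concentrate on the few places where the defect is large.

\section{Random Tanner Graphs}

\begin{Definition}
A Tanner graph is \emph{$A$-typical} if, for all $1\le v\le N$,
\begin{enumerate}
\item[(i)] any $v$ nodes span at most $v+Av/\log(eN/v)$ edges, and
\item[(ii)] at most $A^v\sqrt N$ nodes lie on cycles of length $v$.
\end{enumerate}
\end{Definition}

A node that is not $r$-good lies within distance $2r$ of a cycle of length at
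most $4r$. So (ii) makes every sequence of $A$-typical graphs with $N\to\infty$
locally tree-like. The following is a standard first-moment computation.

\begin{Lemma}\label{lem:typical}
There is $A=A(J,K)$ such that a uniformly random $(J,K)$-regular Tanner graph
is $A$-typical with probability $1-O(N^{-1/4})$.
\end{Lemma}

\begin{Proof}
Match the $JN$ variable sockets to the $JN$ check sockets uniformly at random.
The result is simple with probability bounded away from zero~\cite{McKay}, and
it is then uniform. So it suffices to treat this model. The expected number of
sets of $v$ nodes that span at least $v+y$ edges is at most
\[
  \Big(\frac{2eN}{v}\Big)^v\,2^{Jv}\Big(\frac{Kv}{JN}\Big)^{v+y}
  = C^v\Big(\frac{Kv}{JN}\Big)^y .
\]
Taking $y=0$ and using Markov's inequality shows that, for large $A$, (ii)
fails with probability $O(N^{-1/2})$. For (i), choose $c$ so that
$Kv/(JN)\le(v/eN)^{1/2}$ whenever $v\le cN$. For such $v$, and for the least
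integer $y>Av/\log(eN/v)$, the bound is at most $(Ce^{-A/4})^v(v/eN)^{1/4}$.
For large $A$ these terms sum to $O(N^{-1/4})$. For $v>cN$, (i) is automatic
once $A\ge K\log(e/c)$.
\end{Proof}

Small subgraphs of a typical graph are close to forests. We use this in the
following form; a similar device with random spanning trees appears
in~\cite{ALN}. A \emph{pseudoforest} in a graph $H$ is a set of edges of $H$,
oriented so that every node has at most one outgoing edge.

\begin{Lemma}\label{lem:forest}
Let $H$ be a subgraph of an $A$-typical graph with $v\le N$ nodes, and let
$\eta\ge A/\log(eN/v)$. There is a random pseudoforest in $H$ that contains
each edge of $H$ with probability at least $1-\eta$.
\end{Lemma}

\begin{Proof}
By (i), any $k$ edges of $H$ touch at least $k/(1+\eta)$ nodes. By the
fractional form of Hall's theorem, each edge can split a weight $1/(1+\eta)$
between its two ends so that no node receives more than $1$ in total. This is a
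fractional matching of edges to nodes, and hence a convex combination of
matchings. Draw a matching from this combination, and orient each matched edge
away from its node.
\end{Proof}

The next lemma says that, up to a constant, no pseudo-codeword of a typical
graph is more concentrated than a canonical completion. Bazzi and
Audah~\cite{BA} proved a qualitative statement of this kind for good expanders,
under the name asymptotic strength. Related estimates for real null vectors of
sparse matrices are in~\cite{GMM}. For our purposes the exact exponent is
essential.

\begin{Lemma}\label{lem:flat}
In an $A$-typical graph, every $x\in\cK$ with $\|x\|_1=1$ satisfies
$x(B)\le C(|B|/N)^\beta$ for all sets $B$ of variable nodes. Consequently its
$k$-th largest entry satisfies
\begin{equation}\label{eq:profile}
  x_{(k)}\le Ck^{\beta-1}N^{-\beta},
\end{equation}
and its AWGN pseudo-weight $\|x\|_1^2/\|x\|_2^2$ is at least $cN^{2\beta}$.
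\end{Lemma}

\begin{Proof}
The consequences follow by taking for $B$ the $k$ largest entries, and from
$\sum_kk^{2\beta-2}<\infty$. For the main claim put $k=|B|$, $\rho=k/N$, and
$s_h=\rho D^h$. Let $s_*\le1/e$ be a sufficiently small constant, depending on
$J,K,A$. We may assume $0<\rho\le s_*$. Let $n$ be the least integer with
$s_n>s_*$. Then
\[
  a^{-n}\le C\rho^\beta,\qquad n\le C\log(1/\rho),\qquad
  \log(1/s_h)\ge n-h\quad\text{for }0\le h<n .
\]
Let $B_h$ be the set of variable nodes within distance $2h$ of $B$. Let $H_h$
be the subgraph induced by all nodes within distance $2h+2$ of $B$. For $h<n$
it has at most $3Ds_hN\le\sqrt{s_h}\,N$ nodes. So Lemma~\ref{lem:forest}
applies to it with $\eta_h=2A/\log(1/s_h)$, and we may assume
$JK\eta_h\le1/2$.

\emph{Step 1: growth along a pseudoforest.}
Let $F$ be any pseudoforest in $H_h$. Let $Z$ be the set of those $i\in B_h$
that are adjacent to a check with an edge outside $F$. Each
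$i\in B_h\setminus Z$ has at least $a$ checks $j$ whose outgoing edge points to
$i$. All other edges of such a check point to $j$. The sets
$\partial j\setminus i$ that arise in this way are therefore pairwise disjoint
subsets of $B_{h+1}$. Summing~\eqref{eq:cone} over them gives
\begin{equation}\label{eq:grow}
  x(B_{h+1})\ge a\big(x(B_h)-x(Z)\big).
\end{equation}

\emph{Step 2: a bound with a logarithmic loss.}
For the random pseudoforest of Lemma~\ref{lem:forest} we have
$\Pr(i\in Z)\le JK\eta_h$. Taking expectations in~\eqref{eq:grow} gives
\begin{equation}\label{eq:grow2}
  x(B_{h+1})\ge a(1-JK\eta_h)\,x(B_h)\ge a\,e^{-C/(n-h)}x(B_h)
  \qquad(h<n).
\end{equation}
Multiplying over all $h<n$ yields $x(B)\le Cn^Ca^{-n}$. Since $B$ was
arbitrary, for each $\beta'<\beta$ we obtain
\begin{equation}\label{eq:rough}
  x(B')\le C_{\beta'}(|B'|/N)^{\beta'}\qquad\text{for all sets }B'.
\end{equation}
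Now put $h_0=\lceil n/2\rceil$. Since $\sum_{h<h_0}1/(n-h)\le1$, multiplying
\eqref{eq:grow2} over $h<h_0$ loses only a constant:
\begin{equation}\label{eq:half}
  x(B)\le Ca^{-h_0}x(B_{h_0}).
\end{equation}

\emph{Step 3: few collisions in the second half.}
Let $h_0\le h<n$. Take for $F$ a breadth-first forest in $H_h$, in which every
node outside $B$ points to a neighbor closer to $B$. Let $y$ be the number of
edges of $H_h$ outside $F$. We claim that
\begin{equation}\label{eq:coll}
  y\le CNs_h^{1+\theta}
\end{equation}
for a constant $\theta\in(0,1]$. If $y\le2k$, this follows from
$s_h^2\ge\rho s_n>\rho s_*$.

Suppose $y>2k$. Let $Q$ be the set of nodes on the paths in $F$ that lead from
the ends of these $y$ edges to $B$. Each path has at most one node at each
distance from $B$. Thus
\[
  |Q|\le\sum_{\ell=0}^{h+1}\min(4y,2kD^\ell)
     \le Cy\big(1+\log^+(Ns_h/y)\big).
\]
On the other hand, $Q$ spans at least $|Q|-k+y$ edges, so (i) gives
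$y/2\le\eta_h|Q|$. Together these show that
\[
  \log(1/s_h)\le C'\big(1+\log^+(Ns_h/y)\big),
\]
where $C'\ge1$ does not depend on $s_*$. We may assume $\log(1/s_*)\ge2C'$.
Then $\log(Ns_h/y)\ge\log(1/s_h)/(2C')$, which is~\eqref{eq:coll} with
$\theta=1/(2C')$.

\emph{Step 4: removing the logarithm.}
For the forest of Step 3 we have $|Z|\le Ky$. Choose $\beta'<\beta$ such that
$\theta'=\beta'(1+\theta)-\beta$ is positive. By~\eqref{eq:rough}
and~\eqref{eq:coll}, $x(Z)\le Cs_h^{\beta+\theta'}$. Since
$a^{-h}s_h^\beta=\rho^\beta$, inequality~\eqref{eq:grow} becomes
\[
  a^{-h}x(B_h)\le a^{-h-1}x(B_{h+1})+C\rho^\beta s_h^{\theta'}
  \qquad(h_0\le h<n).
\]
The terms $s_h^{\theta'}$ form a geometric sequence bounded by $1$. Summing
gives $a^{-h_0}x(B_{h_0})\le a^{-n}+C\rho^\beta\le C\rho^\beta$, and
\eqref{eq:half} completes the proof.
\end{Proof}

\section{The Min-Sum Recursion}

A graph of large girth need not be typical. To treat such graphs we use the
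min-sum recursion of~\cite{KV,ADS}, normalized and with signs reversed. For a
function $u$ on the edges put
\[
  (Su)_{i,j}=\frac1a\sum_{j'\in\partial i\setminus j}\
             \max_{i'\in\partial j'\setminus i}u_{i',j'} .
\]
The operator $S$ is monotone and commutes with the addition of constants. A
function $\xi$ on the variable nodes is regarded as the edge function
$\xi_{i,j}=\xi_i$. The next lemma is essentially the check-node inequality
of~\cite{KV}.

\begin{Lemma}\label{lem:mono}
On a finite Tanner graph,
$\sum_{(i,j)}x_iu_{i,j}\le\sum_{(i,j)}x_i(Su)_{i,j}$ for all $x\in\cK$.
\end{Lemma}

\begin{Proof}
The right side equals
$\sum_{(i,j)}x_i\max_{i'\in\partial j\setminus i}u_{i',j}$. Fix a check, number
its neighbors so that $u_1\ge u_2\ge\dots\ge u_K$, and put
$\bar x=x_2+\dots+x_K$. The check contributes at most $x_1u_1+\bar xu_2$ on the
left and exactly $x_1u_2+\bar xu_1$ on the right. The difference of these is
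$(u_1-u_2)(\bar x-x_1)\ge0$.
\end{Proof}

Call an edge rule $u$ \emph{one-sided} if $u_{i,j}$ depends only on the
component of $i$ in $\Tree$ with the edge $(i,j)$ deleted. Then $Su$ is
one-sided too, and the $D$ values of $u$ that enter $(Su)_{i,j}$ are
independent. Bounding a maximum of exponentials by their sum gives
$\E e^{\theta aSu}\le(b\,\E e^{\theta u})^a$ for $\theta>0$. Since $a+2\le2a$,
induction yields, as in~\cite{ADS},
\begin{equation}\label{eq:mgf}
  b^2\,\E\exp(\theta a^nS^nu)\le\big(b^2\,\E e^{\theta u}\big)^{a^n}.
\end{equation}

We cannot apply~\eqref{eq:mgf} directly to the defect of Lemma~\ref{lem:dual},
because we have no control over its range of dependence. The next lemma
overcomes this, since its constants do not depend on the radius of the rule.
The principle that sparse local rules behave like sparse subsets of a random
graph is familiar; see~\cite{CHV}. Adversarial walks on expanders were analyzed
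through $\ell_q$ norms in~\cite{DMOZ}. From now on
\[
  q=2/\beta .
\]

\begin{Lemma}\label{lem:contract}
There are $h\ge1$ and $\rho_0>0$, depending only on $J$ and $K$, such that
every local edge rule $u\ge0$ in $L^q$ with $\Pr(u_{o,j}>0)<\rho_0$ satisfies
$\|S^hu\|_{L^q}\le\frac12\|u\|_{L^q}$.
\end{Lemma}

\begin{Proof}
Choose $h$ with $2(2h+1)a^{(1-h)/q}\le1/2$, and take $A$ from
Lemma~\ref{lem:typical}. We first consider a deterministic $u\ge0$ on an
$A$-typical graph, supported on at most $\rho_0JN$ edges. Let $H$ be induced by
the nodes within distance $2h$ of the variable ends of these edges. It has at
most $3D^h\rho_0JN$ nodes. For small $\rho_0$, Lemma~\ref{lem:forest} gives a
random pseudoforest $F$ in $H$ with $\eta=1/(4h)$.

Fix a maximizer in every maximum that defines $S^hu$. Then $(S^hu)_{i_0,j_0}$
is the mean of $u_{i_h,j_h}$ over a random non-backtracking walk
$i_0,j_1,i_1,\dots,j_h,i_h$. Here $j_{k+1}$ is uniform in
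$\partial i_k\setminus j_k$, and $i_{k+1}$ is the chosen maximizer. A given
walk with $u_{i_h,j_h}>0$ lies in $H$, so $F$ contains all $2h$ of its edges
with probability at least $1/2$.

Once a non-backtracking walk in $F$ takes a step against the orientation, it
has entered a node through that node's only outgoing edge. All its later steps
are then against the orientation as well. For $0\le s\le2h$, let $P_s$ be the
edge-to-edge transition matrix of our walk, restricted to the walks that lie in
$F$ and follow the orientation for exactly their first $s$ steps. We have shown
that, entrywise,
\[
  S^hu\le2\,\E_F\sum_{s=0}^{2h}P_su .
\]

The row sums of $P_s$ are at most $a^{-s/2}$, because at most one of the $a$
choices at a variable node follows the orientation. For the column sums,
reconstruct a walk backwards from its last edge. The last $2h-s$ steps are
forced, each of the first $s$ steps allows at most $b$ choices, and $j_0$
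allows $a$ choices. Each walk has probability $a^{-h}$, so the column sums are
at most $a^{1-h}b^s$. Now $a^{(q-1)/2}=b\sqrt a\ge b$, and interpolation
between $\ell_\infty$ and $\ell_1$ gives
\[
  \|P_s\|_{q\to q}\le\big(a^{-s/2}\big)^{1-1/q}\big(a^{1-h}b^s\big)^{1/q}
  \le a^{(1-h)/q}.
\]
Hence $\|S^hu\|_q\le\frac12\|u\|_q$.

Now let $u$ be a rule of radius $r$ as in the statement, and evaluate it along
a sequence of $A$-typical graphs. By~\eqref{eq:lln}, with probability tending
to one its support has at most $\rho_0JN$ edges, and then
$\sum(S^hu)_{i,j}^q\le2^{-q}\sum u_{i,j}^q$. Restrict the left sum to the
$(r+h)$-good nodes $i$, divide by $JN$, and apply~\eqref{eq:lln} to both sides.
\end{Proof}

\begin{Lemma}\label{lem:absorb}
There is $C_0=C_0(J,K)$ with the following property. Let $\xi$ be a local rule
with $0\le\xi_o\le R+\lambda_o^-$ for some constant $R\ge0$, and let
$t>C_0\|\xi\|_{L^q}$. Then
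$\Pr\big((S^L\xi)_{o,j}\ge t\big)\le C\exp(-ca^L)$ for all $L$, where $c$ and
$C$ do not depend on $L$.
\end{Lemma}

\begin{Proof}
Take $h,\rho_0$ from Lemma~\ref{lem:contract}. Choose $M$ with $M^{-q}<\rho_0$,
and put $C_0=4M$ and $\delta=t/C_0$. Define local edge rules by
\[
  u_0=\xi,\qquad u_{n+1}=S^h\big((u_n-M\delta2^{-n})^+\big).
\]
If $\|u_n\|_{L^q}\le\delta2^{-n}$, then $\Pr(u_n>M\delta2^{-n})\le M^{-q}$, and
Lemma~\ref{lem:contract} gives $\|u_{n+1}\|_{L^q}\le\delta2^{-n-1}$. So this
bound holds for all $n$. The subtracted constants sum to $t/2$, and therefore
$S^{hn}\xi\le u_n+t/2$. Thus $W_\ell=(S^\ell\xi-t/2)^+$ tends to zero in
probability as $\ell\to\infty$ through multiples of $h$.

The rule $\lambda^-$ is one-sided. Jensen's inequality, \eqref{eq:mgf}, and
\eqref{eq:tail} give $\E\exp(S^\ell\lambda^-)\le2b^2$, whence
$\E e^{W_\ell}\le2b^2e^R$ for all $\ell$. By uniform integrability,
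$\E e^{W_\ell/2}\to1$ through multiples of $h$.

Fix $n$ with $2b^2\le\exp(ta^n/8)$. Then fix $\ell$, at least the radius of
$\xi$, with $(\E e^{W_\ell/2})^{D^n}\le2$. The value $(S^\ell\xi)_{i,j}$
involves $\xi$ only at nodes that are at distance $2\ell$ from $i$, on the side
away from $j$. So $W=W_\ell$ is one-sided. Moreover, $a^nS^nW$ is at most a sum
of $D^n$ independent copies of $W$, so $\E\exp(a^nS^nW/2)\le2$.
Applying~\eqref{eq:mgf} to $S^nW$ with $\theta=a^n/2$ gives, for $k\ge n$,
\[
  \E\exp(a^kS^kW/2)\le(2b^2)^{a^{k-n}}\le\exp(ta^k/8).
\]
Since $S^{\ell+k}\xi\le t/2+S^kW$, Markov's inequality yields
$\Pr(S^{\ell+k}\xi\ge t)\le\exp(-ta^k/8)$. The values $L<\ell+n$ are absorbed
in $C$.
\end{Proof}

\section{The Block Error Probability}

We can now combine the lemmas. The first theorem shows that the sign of the
margin decides whether LP decoding succeeds.

\begin{Theorem}\label{thm:threshold}
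\begin{enumerate}
\item[(a)] If $m>0$, then every $(J,K)$-regular Tanner graph of girth $g$
satisfies
\[
  P_W\le CN\exp\big(-c\,(J-1)^{g/4}\big).
\]
\item[(b)] If $m<0$, then $P_W\to1$ along every locally tree-like sequence.
This includes $A$-typical graphs and graphs with $g\to\infty$.
\end{enumerate}
\end{Theorem}

\begin{Proof}
Part (b) is Lemma~\ref{lem:converse} with $t=0$. For (a), put $t=m$ and use
Lemma~\ref{lem:dual} to find $f$ whose defect satisfies $C_0\|\xi\|_{L^q}<t$.
Since $f$ is bounded, $\xi_o\le R+\lambda_o^-$ for some $R$. Let $r$ be the
radius of $\xi$, and put $L=\lceil g/4\rceil-1-r$. By enlarging $C$ we may
assume $L\ge0$. All variable nodes are $(L+r)$-good, so each $(S^L\xi)_{i,j}$
has the same distribution as on $\Tree$.

If decoding fails, then by~\eqref{eq:weak} some $x\in\cK$ with $\|x\|_1=1$ has
$\ip{\xi}{x}\ge t$. Applying Lemma~\ref{lem:mono} $L$ times shows that
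$(S^L\xi)_{i,j}\ge t$ on some edge. Lemma~\ref{lem:absorb} and a union bound
over the $JN$ edges finish the proof.
\end{Proof}

The condition $\gamma=\E e^{-\lambda_o/2}<1/b$ of~\cite{KV} implies $m>0$. To
see this, choose $t>0$ with $z_0=b\gamma e^{t/2}<1$. Define one-sided rules by
$u_0=t-\lambda$ and $u_{L+1}=t-\lambda+aSu_L$. The numbers
$z_L=b\,\E e^{u_L/2}$ satisfy $z_{L+1}\le z_0z_L^a$, so
$\Pr(u_L\ge0)\le z_0^{a^L}$. By Lemma~\ref{lem:mono}, a pseudo-codeword with
$\ip{\lambda}{x}<t\|x\|_1$ forces $u_L\ge0$ on some edge. On graphs of
logarithmic girth, with $L=\lceil g/4\rceil-1$, this has vanishing probability.
So $m\ge t$ by Lemma~\ref{lem:converse}.

The optimal rate of decay depends on the negative tail of $\lambda_o$. Say that
the channel has \emph{tail order} $\alpha\in[1,\infty)$ if
$-\log\Pr(\lambda_o\le-s)=\Theta(s^\alpha)$ as $s\to\infty$. Say that it has
tail order $\infty$ if $\lambda_o$ is bounded below.

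\begin{Theorem}\label{thm:decay}
Let the channel have margin $m>0$ and tail order $\alpha\ne1/\beta$, and put
$\kappa=\min(1,\alpha\beta)$. Fix $A$. For all large $N$, every $A$-typical
Tanner graph satisfies
\[
  \exp(-CN^\kappa)\le P_W\le\exp(-cN^\kappa).
\]
In particular, such bounds hold for all but a fraction $O(N^{-1/4})$ of the
$(J,K)$-regular Tanner graphs. The lower bound holds for all of them.
\end{Theorem}

\begin{Proof}
The lower bound follows the argument of~\cite{VKcover,FKV}. Decoding fails if
all $\lambda_i$ are negative, so $P_W\ge e^{-CN}$. For finite $\alpha$, fix $i$
and take $x=\omega^{\{i\}}$. By Lemma~\ref{lem:repair}, $x\in\cK$, and
$\sum_{i'\ne i}|\lambda_{i'}|x_{i'}\le CN^\beta$ with probability at least
$1/2$. Independently, $\lambda_i<-CN^\beta$ with probability at least
$\exp(-C'N^{\alpha\beta})$. When both events occur, $\ip{\lambda}{x}<0$.

For the upper bound put $t=m$. By~\eqref{eq:weak}, it suffices to show that,
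outside an event of probability $\exp(-cN^\kappa)$, we have $\ip{\xi}{x}<t$ for
all $x\in\cK$ with $\|x\|_1=1$. The exponent $q'$ conjugate to $q=2/\beta$
satisfies $(1-\beta)q'<1$. So~\eqref{eq:profile} gives
$\|x\|_{q'}\le C_1N^{-1/q}$ for all such $x$, with $C_1=C_1(J,K,A)$.

Take $f$ from Lemma~\ref{lem:dual} with $\delta=t/(6C_1)$. Evaluate it on the
graph, and let $\xi$ be the resulting defect. There is a constant $R$ with
$\xi_i\le R+\lambda_i^-$ for all $i$. For a constant $M\ge R$, to be chosen
below, put
\[
  \xi_i'=\xi_i\,\mathbf 1\{\lambda_i\ge-M\},\qquad
  \zeta_i=|\lambda_i|\,\mathbf 1\{\lambda_i<-M\}.
\]
Then $\xi\le\xi'+2\zeta$ and $\xi'\le2M$.

\emph{The bounded part.}
At all but $o(N)$ nodes, $\xi_i$ is distributed as on $\Tree$. So
$N^{-1}\sum_i(\xi_i')^q$ has mean at most $\delta^q+o(1)$. Changing one
$\lambda_i$ changes this average by $O(1/N)$. By McDiarmid's inequality it is
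at most $(2\delta)^q$, except with probability $e^{-cN}$. In that case
H\"older's inequality gives $\ip{\xi'}{x}\le2C_1\delta=t/3$ for all $x$ at
once. If $\alpha=\infty$, then $\zeta=0$ for large $M$, and we are done.

\emph{The tail part.}
Let $\alpha<\infty$, and let $\rho>0$ be a small constant. There is $c_0>0$,
depending only on the channel, such that for all large $M$ we have
$\Pr(\zeta_i>s)\le\exp(-c_0s^\alpha)$ for all $s\ge0$. Choose such an $M$ with
$\Pr(\zeta_i>0)\le\rho/2$. Except with probability $e^{-cN}$, at most $\rho N$
of the $\zeta_i$ are non-zero. For $w>0$, the bound $\binom Nk\le(eN/k)^k$
shows that the $k$-th largest entry of $\zeta$ satisfies
\[
  \Pr\big(c_0\zeta_{(k)}^\alpha>\log(eN/k)+w/k\big)\le e^{-w}.
\]
Outside these events, whose total probability is at most $e^{-cN}+Ne^{-w}$, the
rearrangement inequality and~\eqref{eq:profile} give
\begin{align*}
  \ip{\zeta}{x}
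  &\le CN^{-\beta}\sum_{k\le\rho N}k^{\beta-1}
       \big(\log(eN/k)+(w/k)^{1/\alpha}\big)\\
  &\le C\rho^\beta\log(e/\rho)+C(w/N^\kappa)^{1/\alpha}.
\end{align*}
Here we used that $\sum_{k\le N}k^{\beta-1-1/\alpha}$ is $O(1)$ if
$\alpha\beta<1$, and is $O(N^{\beta-1/\alpha})$ if $\alpha\beta>1$. The
constant $C$ does not depend on $\rho$, $M$, or $w$. Taking $\rho$ small, and
$w$ a small multiple of $N^\kappa$, we get $2\ip{\zeta}{x}\le t/3$. Hence
$\ip{\xi}{x}\le2t/3$. The statement about almost all graphs follows from
Lemma~\ref{lem:typical}.
\end{Proof}

The proof of the upper bound used only an upper bound on the tail.
By~\eqref{eq:tail}, typical graphs therefore have $P_W\le\exp(-cN^\beta)$ on
every channel with $m>0$. On the two standard channel families, the margin
changes sign exactly once, as we now show.

\begin{Corollary}\label{cor:bsc}
There is $p^*=p^*(J,K)>0$ such that the BSC with crossover probability
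$p\in(0,1/2)$ has $m>0$ for $p<p^*$ and $m<0$ for $p>p^*$. Thus typical graphs
have $P_W=\exp(-\Theta(N))$ for every $p<p^*$. Moreover,
\[
  \frac1K\bigg(1-20\sqrt{\frac{\log K}{J}}\bigg)\le p^*\le\frac1K .
\]
\end{Corollary}

\begin{Proof}
Scale $\lambda$ to take the values $\pm1$, which does not affect the sign of
the margin $m(p)$. Let $p^*=\sup\{p:m(p)\ge0\}$. This is positive because
$\gamma<1/b$ for small $p$. We trade noise for margin, in the spirit of the LP
excess lemma of~\cite{BGU}. Let $p'<p$. Obtain the output $\lambda$ for $p$
from the output $\lambda'$ for $p'$ by turning each $+1$ into $-1$
independently with probability $\theta=(p-p')/(1-p')$. If $X(\lambda')$ is a
local pseudo-codeword of mean one, then so is $\bar X=\E[X\mid\lambda]$, and
\[
  \E[\lambda_o\bar X_o]=\E[\lambda_oX_o]=(1-\theta)\E[\lambda'_oX_o]-\theta .
\]
Thus $m(p)\le(1-\theta)m(p')-\theta$. So $m(p)\ge0$ implies $m(p')>0$, which
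proves the first claim.

The bound $p^*\le1/K$ is from~\cite{VKbounds}: take $X_i=1$ if bit $i$ is
flipped and $X_i=1/b$ otherwise. For the lower bound we may assume that
$\varepsilon=20\sqrt{(\log K)/J}$ is less than $1$. Put $p=(1-\varepsilon)/K$
and
\[
  \pi_0=(1-p)^b\ge\frac1e,\qquad
  \pi_1=bp(1-p)^{b-1}\le(1-\varepsilon)\pi_0,\qquad
  \varphi=\frac{1+\varepsilon/2}{J\pi_0}\le\frac5J .
\]
Let $f_{i,j}=\varphi$ if $i$ is the only flipped neighbor of $j$, and
$f_{i,j}=0$ otherwise. Let $d_{i,j}$ be the contribution of $j$ to
$(\Delta f)_i$. On $\Tree$, given $\lambda_i$, these $J$ contributions are
independent. If $i$ is flipped, each equals $\varphi$ with probability $\pi_0$.
If not, each equals $-\varphi$ with probability $\pi_1$. In the remaining cases
they are zero. The rule
\[
  u_{i,j}=\varphi-\lambda_i-\sum_{j'\in\partial i\setminus j}d_{i,j'}
  \ \ge\ -\lambda_i-(\Delta f)_i
\]
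is one-sided. Given either value of $\lambda_i$, its mean is at most
$2\varphi-\varepsilon/2\le-\varepsilon/4$. Hoeffding's lemma with
$s=\varepsilon J/25$ gives
\[
  \E e^{su}\le\exp\Big(-\frac{s\varepsilon}4+\frac{25s^2}{8J}\Big)
  =e^{-\varepsilon^2J/200}=K^{-2}.
\]
By~\eqref{eq:mgf}, $\Pr(S^Lu\ge0)\le(b/K)^{2a^L}$. If decoding fails, then
$\sum_{(i,j)}x_iu_{i,j}\ge0$ for some non-zero $x\in\cK$. By
Lemma~\ref{lem:mono}, $S^Lu\ge0$ on some edge. Hence $P_W\to0$ on graphs of
logarithmic girth, and Theorem~\ref{thm:threshold}(b) gives $m(p)\ge0$.
\end{Proof}

For large degrees this threshold lies strictly beyond the reach of local
optimality~\cite{ADS,HE}. That certificate considers the rooted subtrees of a
given depth that keep all children of each variable node and one child of each
check. It requires all of them to have positive cost, with a fixed non-negative
weight for each level below the root. Build such a subtree by choosing a
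flipped child whenever one exists. Its non-root nodes are flipped independently
with probability $1-(1-p)^b$, which exceeds $1/2$ if $p\ge(\log2)/b$. The
levels grow geometrically. So with probability bounded away from zero, every
level has a flipped majority, and the certificate fails for every choice of
weights. When $J/\log K\to\infty$, the threshold $p^*$ exceeds this barrier by
a factor tending to $1/\log2\approx1.44$.

For small degrees we have not evaluated the margin numerically. However, by
Theorem~\ref{thm:threshold}(b), every threshold bound proved for large girth is
a lower bound on the threshold found here. For $(3,6)$-regular codes,
\cite{ADS} thus gives $p^*\ge0.05$, and the decay for $p<0.05$ is now
exponential in $N$ for almost every code.

Finally we return to the AWGN channel. Here
$\lambda_i=(2/\sigma^2)(1+\sigma Z_i)$ with standard normal $Z_i$, so the tail
order is $2<1/\beta$. Local rules in $\lambda$ are the same as local rules in
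$Z$. Therefore
\[
  m=\frac2{\sigma^2}\Big(1-\frac{\sigma}{\sigma^*}\Big),
  \qquad\text{where}\qquad
  \frac1{\sigma^*}=\sup_X\E[-Z_oX_o]
\]
and $X$ ranges over the local pseudo-codewords of mean one. The supremum is
finite, because $m>0$ when $\gamma<1/b$. It is positive, as one sees by taking
$X_i$ proportional to $1$ for $Z_i<0$ and to $1/b$ otherwise. For
$\sigma>\sigma^*$, LP decoding fails with probability tending to one on typical
graphs and on all graphs of growing girth. For every $\sigma<\sigma^*$, almost
every $(J,K)$-regular code satisfies
\[
  \exp\Big(-CN^{\frac{2\log(J-1)}{\log((J-1)(K-1))}}\Big)
  \le P_W\le
  \exp\Big(-cN^{\frac{2\log(J-1)}{\log((J-1)(K-1))}}\Big),
\]
and no $(J,K)$-regular code goes below the left side. For $(3,6)$-regular
codes, where $\sigma^*\ge0.735$ by~\cite{HE}, the power of $N$ rises from the
value $0.150\ldots$ of~\cite{KV} to its optimal value $0.602\ldots$\,.

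\end{document}
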